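\documentclass[english,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Sing}{\textup{Sing}}
\newcommand{\Res}{\textup{Res}}
\newcommand{\ord}{\textup{ord}}
\newcommand{\wt}{\textup{wt}}
\newcommand{\dv}{\textup{div}_\sigma}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sE}{\mathscr{E}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal discrepancy bounds for the Zariski-Lipman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

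\begin{abstract}
We prove the Zariski-Lipman conjecture for varieties with a log resolution on which each exceptional divisor has discrepancy at least $-2-2k$, where $k$ is the order of the ideal of the singular locus along that divisor. This bound is optimal for every $k\ge 1$. We also show that the log canonical inequality is needed for only one divisor of a canonical desingularization over each component of the singular locus.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Is a complex variety $X$ smooth as soon as its tangent sheaf $T_X$ is locally free? The Zariski-Lipman conjecture predicts a positive answer. Lipman proved that such a variety is normal (\cite{lipman}), so that $K_X$ is a Cartier divisor. Smoothness is known for hypersurfaces (\cite{scheja_storch}), for graded rings (\cite{hochster}), for local complete intersections (\cite{kallstrom}), and when $X$ is smooth in codimension $2$ (\cite{ss85,flenner}).

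The Minimal Model Program measures singularities by the discrepancies $a(E,X)$ of divisors $E$ over $X$. The klt case of the conjecture is due to Greb, Kebekus, Kov\'acs and Peternell (\cite{gkkp}). Druel (\cite[Theorem 1.1]{druel}) and Graf and Kov\'acs (\cite{graf_kovacs}) settled the log canonical case, where $a(E,X)\ge -1$ for all $E$. Some surface singularities that are not log canonical are treated in \cite{graf,bergner_graf,correa}. On the other hand, a recent preprint of OpenAI (\cite{openai}) gives a counterexample, a surface with one exceptional curve of discrepancy $-5$.

We weaken the hypothesis of Druel's theorem in two ways, and we show that both results are optimal. The first one allows arbitrarily negative discrepancies.

\begin{thm}\label{thm:main}
Let $X$ be a variety with $T_X$ locally free, and let $I$ be the ideal sheaf of $\Sing(X)$. Suppose that $X$ has a log resolution on which every exceptional prime divisor $E$ satisfies
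$$a(E,X)\ge -2-2\,\ord_E(I).$$
Then $X$ is smooth.
\end{thm}

This also contains the low genus criteria of \cite{graf,bergner_graf} (see Remark \ref{rem:genus}). The second result keeps the log canonical inequality, but requires it of a single divisor. As in \cite{druel}, a \emph{canonical desingularization} is a log resolution that is an isomorphism over the smooth locus, and to which all local vector fields on $X$ lift as vector fields tangent to the exceptional divisor. One always exists (\cite[Corollary 4.7]{gkk}).

\begin{thm}\label{thm:one}
Let $X$ be a variety with $T_X$ locally free, and fix a canonical desingularization of $X$. Suppose that each irreducible component of $\Sing(X)$ is the image of at least one exceptional prime divisor $F$ with $a(F,X)\ge -1$. Then $X$ is smooth.
\end{thm}

\begin{thm}\label{thm:sharp}
For every $k\ge 1$ there is a normal affine surface $X$ with free tangent sheaf and one singular point $x$, whose minimal resolution has a single smooth exceptional curve $C$, with
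$$\ord_C(\mathfrak m_x)=k\qquad\text{and}\qquad a(C,X)=-3-2k.$$
For $k=1$, some canonical desingularization of $X$ contains a curve of discrepancy $-2$.
\end{thm}

Thus Theorem \ref{thm:main} becomes false if its bound is lowered by one for any single positive value of $\ord_E(I)$, and Theorem \ref{thm:one} becomes false if $-1$ is replaced with $-2$.

The existence of $X$ for $k=1$ is the result of \cite{openai}, and our construction has the same outline as the one given there. One changes the gluing of a neighborhood of the zero section in $L^{-1}$, where $L$ is a root of $K_C$, starting from a pencil with simple base points and a residue identity at order two. One then lifts finite jets, contracts $C$, and algebraizes. The new ingredients are curves that work for every $k$, a cyclic symmetry that removes the higher obstructions, and a way to solve the residue identity by moving branch points. We use no result of \cite{openai}.

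Section \ref{preliminaries} concerns poles of differential forms on log canonical modifications. The curves needed for Theorem \ref{thm:sharp} are prepared in Section \ref{covers}, and their neighborhoods are built in Section \ref{neighborhoods} (see Proposition \ref{prop:main}). We prove Theorems \ref{thm:main} and \ref{thm:one} in Section \ref{proof}, using only Section \ref{preliminaries}, and Theorem \ref{thm:sharp} in Section \ref{proof_sharp}.

\medskip

\noindent{\bf Notation and conventions.}
The ground field is $\bC$, and a variety is integral. The singular locus $\Sing(X)$ carries its reduced structure. For singularities of pairs we follow \cite{kollar_mori}. Tensor products of line bundles on curves are written multiplicatively.

\section{Preliminaries}\label{preliminaries}

\begin{say}[Logarithmic order]\label{say:order}
Let $E$ be a prime divisor on a normal variety of dimension $n$, and let $t,z_1,\ldots,z_{n-1}$ be coordinates at a general point of $E=\{t=0\}$. Write a rational form $\eta$ in terms of $dt/t,dz_1,\ldots,dz_{n-1}$, and let $\ord_E\eta$ be the least order of its coefficients along $E$, with $\ord_E0=+\infty$. For vector fields we use the dual frame $t\partial_t,\partial_{z_1},\ldots,\partial_{z_{n-1}}$. The order of an exterior product, a contraction or a Lie derivative is at least the sum of the orders, and $\ord_Ed\eta\ge\ord_E\eta$.

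If $\ord_E\eta=-m$, the \emph{leading term} of $\eta$ is obtained by restricting the coefficients of $t^m\eta$ to $E$, and likewise for vector fields. We call $\eta$ \emph{basic} along $E$ if its leading term does not involve $dt/t$. This means that $t^m\eta$ has zero residue, or equivalently that it is regular at the generic point of $E$. In this case
\begin{equation}\label{eq:basic}
t^m\Big(d\eta+m\frac{dt}{t}\wedge\eta\Big)=d(t^m\eta)
\end{equation}
is regular there too. Hence, if $\eta$ is basic of order $-m\neq0$, then $d\eta$ has order $-m$ and is not basic.
\end{say}

\begin{say}[Log canonical modification]\label{say:setup}
Let $X$ be a normal variety with $K_X$ Cartier. By \cite{odaka_xu}, there is a unique projective birational morphism $\pi\colon Y\to X$, with reduced exceptional divisor $\Delta$, such that $(Y,\Delta)$ is log canonical and $K_Y+\Delta$ is $\pi$-ample. It is the log canonical model over $X$ of any log resolution with its reduced exceptional divisor. In particular, every component of $\Delta$ appears on every log resolution of $X$. If $\Delta=0$, then $X$ is log canonical.

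In the rest of this section we assume the following.
\begin{itemize}
\item $X$ is affine of dimension $n$, and $\sO_X(K_X)$ is generated by an $n$-form $\sigma$.
\item $W=\Sing(X)$ is smooth and irreducible of codimension $2$, and $u_1,\ldots,u_{n-2}$ are functions on $X$ that restrict to \'etale coordinates on $W$.
\item $\Delta\neq0$, and every component of $\Delta$ maps onto $W$.
\end{itemize}
For a component $E$ of $\Delta$, set $a_E=-1-a(E,X)=-\ord_E\sigma$, and let $P=\sum a_EE$. Then $-P\sim K_Y+\Delta$ is ample. By the negativity lemma (\cite[Lemma 3.39]{kollar_mori}), all $a_E$ are positive and $\pi^{-1}(W)=\Delta$ as sets.

The \emph{weight} of a function, form or vector field $\eta$ is
$$\wt(\eta)=\min_{E\subset\Delta}\frac{\ord_E\eta}{a_E}.$$
A component where the minimum is attained is called \emph{extremal} for $\eta$. The divergence of a vector field $v$ is defined by $d(\iota_v\sigma)=\dv(v)\sigma$. Note that $\ord_E\dv(v)\ge\ord_Ev$.
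\end{say}

\begin{lemma}\label{lemma:extension}
Let $\eta\neq0$ be a regular $q$-form on $X\setminus W$, with $q\ge0$. Then $\ord_F\eta\ge\wt(\eta)\,\ord_F(P)$ for every prime divisor $F$ over $Y$.
\end{lemma}

\begin{proof}
Locally on $Y$, there is an integer $N>0$ such that $N\wt(\eta)P$ is the divisor of a rational function $g$. Let $\widetilde Y$ be the normalization of $Y$ in $\bC(Y)(g^{1/N})$, and let $\widetilde\Delta$ be the reduced preimage of $\Delta$. The cover is \'etale away from $\Delta$, so $(\widetilde Y,\widetilde\Delta)$ is log canonical (\cite[Proposition 5.20]{kollar_mori}). Under a finite cover, logarithmic orders are multiplied by ramification indices. Thus $g^{-1/N}\eta$ is a reflexive logarithmic form on $(\widetilde Y,\widetilde\Delta)$. By \cite[Theorem 1.5]{gkkp}, a reflexive logarithmic form on a log canonical pair has at most logarithmic poles on any log resolution. It therefore has nonnegative order along a divisor above $F$, which is the claim.
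\end{proof}

The next lemma uses the method of residues and negativity from the extension theorems of \cite{ss85,gkkp}. For surfaces, a closely related argument appears in \cite{correa}.

\begin{lemma}\label{lemma:extremal}
Let $\alpha$ be a regular $1$-form on $X\setminus W$, and let $v$ be a vector field on $X$.
\begin{enumerate}
\item If $\wt(\alpha)\ge0$, then $\alpha$ is regular at the generic points of $\Delta$.
\item If $\wt(\alpha)<0$, then $\alpha$ is basic along every extremal component.
\item Suppose that $\wt(v)<1$, that $E$ is extremal for $v$, and that $\ord_Ev(u_j)>\ord_Ev$ for all $j$. Then the leading term of $v$ along $E$ is a multiple of $t\partial_t$, and $\ord_E\dv(v)=\ord_Ev$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'\to Y$ be a log resolution of $(Y,\Delta)$ that is an isomorphism away from $\Delta$. Let $\Delta'$ be the reduced preimage of $\Delta$, and $P'$ the pull-back of $P$.

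In case (1), $\alpha$ is a section of $\Omega^1_{Y'}(\log\Delta')$ by Lemma \ref{lemma:extension}. A logarithmic $1$-form on a log resolution of $X$ whose poles are all exceptional is regular (\cite[Theorem 3.1]{graf_kovacs}). This proves (1).

Set $\eta=\alpha$ in case (2), and $\eta=\iota_v\sigma$ in case (3). Then $\eta$ is a $q$-form of negative weight, with $q=1$ or $q=n-1$. Let $E$ be the extremal component under consideration, $E'$ its strict transform on $Y'$, and $M=\lfloor-\wt(\eta)P'\rfloor$. By Lemma \ref{lemma:extension}, $\eta$ is a section of $\Omega^q_{Y'}(\log\Delta')(M)$. The coefficient of $E'$ in both $M$ and $-\wt(\eta)P'$ is $-\ord_E\eta$. So, if $\Gamma$ is a component of a general fiber of $E'\to W$, then
$$M\cdot\Gamma\le-\wt(\eta)\,P'\cdot\Gamma<0.$$
The residue of $\eta$ along $E'$ is a section of $\Omega^{q-1}_{E'}(\log(\Delta'-E'))(M)$. In case (2) it vanishes on $\Gamma$, and hence on $E'$.

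In case (3), the form $du_j\wedge\eta=v(u_j)\sigma$ has larger order than $\eta$ along $E$. The residue is thus killed by exterior product with each $du_j$, so it is a multiple of $du_1\wedge\cdots\wedge du_{n-2}$. By generic smoothness of the strata of $\Delta'$ over $W$, this last form generates a subbundle of $\Omega^{n-2}_{E'}(\log(\Delta'-E'))$ near $\Gamma$. The residue therefore gives a section of $\sO_\Gamma(M)$, and again it vanishes.

So $\eta$ is basic along $E$ in both cases. For $\eta=\iota_v\sigma$ this is the first assertion of (3), and the second one follows from \ref{say:order}.
\end{proof}

\section{Cyclic covers of curves}\label{covers}

Fix $k\ge1$, and set $N=2k+3$. Curves in this section are smooth, connected and projective.

\begin{say}[Roots of the canonical bundle]\label{say:cover}
Let $B$ be a curve, $A$ a line bundle with $A^{2k+2}\simeq K_B$, and $\rho$ a line bundle of degree $0$. Let $w$ be a rational section of $\rho^N$ with divisor $R-R'$, where $R$ and $R'$ are nonzero, reduced and disjoint. Extracting an $N$-th root $y$ of $w$ gives a cyclic cover $\nu\colon C\to B$, totally ramified over $R+R'$. We keep the names $R$ and $R'$ for their reduced preimages. Then $y$ is a rational section of $\nu^*\rho$ with divisor $R-R'$. Set
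$$L=(\nu^*A)(R+R').$$
The Hurwitz formula gives an isomorphism $L^{2k+2}\simeq K_C$, equivariant for the Galois group. For $i\in\bZ$ and a line bundle $M$ on $B$, the decomposition into eigenspaces reads
\begin{equation}\label{eq:eigen}
H^0(C,L^i\nu^*M)=\bigoplus_{|j|\le k+1}y^{-j}\,H^0\Big(B,A^i\rho^jM\Big(\Big\lfloor\frac{i-j}{N}\Big\rfloor R+\Big\lfloor\frac{i+j}{N}\Big\rfloor R'\Big)\Big).
\end{equation}
Twisting the left hand side by the divisor $R\subset C$ replaces $i-j$ with $i-j+1$.
\end{say}

\begin{lemma}\label{lemma:curve}
There exist a curve $B$, a point $p\in B$, a line bundle $A$ of degree $2$ with $A^{2k+2}\simeq K_B$, a line bundle $\rho$ of degree $0$, and effective divisors $D_1\in|A^k\rho^k|$ and $D_2\in|A^k\rho^{-k}|$ with the following properties.
\begin{enumerate}
\item The only common point of $D_1$ and $D_2$ is $p$, and it has multiplicity one in each.
\item $h^0(A^i\rho^j)=0$ for $0<i<k$ and $|j|\le i$.
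\item $h^0(\sO_B(D_i+p))=1$ and $h^0(A(D_i))=0$ for $i=1,2$.
\item For $i=1,2$, the space $H^0(A(D_i+p))$ is spanned by a rational section $u_i$ of $A$ with a double pole at $p$. Moreover, $d(u_2/u_1)$ does not vanish at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find data satisfying (2) and (3) with $D_1=D_2=2kp$. Let $\Gamma$ be the elliptic curve $\bC/(\bZ+\sqrt{-1}\,\bZ)$, identified with its Jacobian. Let $\epsilon_1$ and $\epsilon_2$ be the line bundles given by the points $1/(2k+2)$ and $\sqrt{-1}/k$. Let $\epsilon_3$ be trivial if $k\ge2$, and given by $\sqrt{-1}/2$ if $k=1$.

The bundle $(\epsilon_1\epsilon_2)^N$ is nontrivial, so it is $\sO_\Gamma(R-R')$ for two distinct points $R$ and $R'$. Apply \ref{say:cover} to $\Gamma$, with $\epsilon_1$ and $\epsilon_1\epsilon_2$ in the roles of $A$ and $\rho$. We get a curve $B_0$ with a line bundle $A_0$ of degree $2$. Let $p\in B_0$ be the point over $R$.

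For $0<i\le k+1$ and $M$ trivial, the $j$-th bundle in \eqref{eq:eigen} has negative degree if $|j|>i$. Otherwise it is $\epsilon_1^{i+j}\epsilon_2^j$, which is trivial exactly when $2k+2$ divides $i+j$ and $k$ divides $j$. Thus $h^0(A_0^i)=0$ for $0<i<k$, and $y^k$ is a section of $A_0^k$ with divisor $2kp$. For $A_0^k(p)$, the summands of nonnegative degree are the $\epsilon_1^{k+j}\epsilon_2^j$ with $-k\le j\le k+1$, so $h^0(A_0^k(p))=1$. Finally $h^0(A_0^{k+1}\nu^*\epsilon_3)=0$, because only $j=\pm(k+1)$ could contribute, and $\epsilon_2^{\pm1}\epsilon_3$ is nontrivial. Hence $\rho=\nu^*\epsilon_3$ and $A=A_0\rho$ satisfy (2) and (3).

We now deform $B_0$ by breaking up the zero of a $k$-differential, a standard operation (see \cite{bcggm}). There is a section of $K_{B_0}^k$ with divisor $4k(k+1)p$. It equals $(z^{4k+4}dz)^k$ in a suitable coordinate $z$ on a disc around $p$. Let $\omega$ be a primitive $(4k-2)$-th root of unity. For small $\delta\in\bC$, set
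$$\Pi_1=z\prod_{j=0}^{2k-2}(z-\delta\omega^j),\qquad\Pi_2=z\prod_{j=0}^{2k-2}(z+\delta\omega^j),$$
so that $\Pi_1\Pi_2=z^2(z^{4k-2}-\delta^{4k-2})$. On a fixed annulus, $(\Pi_1\Pi_2)^{k+1}dz^k$ is the $k$-th power of
$$z^{4k+4}\big(1-(\delta/z)^{4k-2}\big)^{(k+1)/k}dz.$$
Only even powers of $z$ occur here, so this form has no residue. It can thus be written $z_\delta^{4k+4}dz_\delta$, with $z_\delta$ holomorphic in $(z,\delta)$ and $z_0=z$. Reglue the disc along the annulus by $z\mapsto z_\delta$. We obtain a holomorphic family of curves $B_\delta$ carrying $k$-differentials with divisor $(k+1)(D_1+D_2)$, where $D_i=\{\Pi_i=0\}$. With $p=\{z=0\}$, property (1) holds for $\delta\neq0$.

Extend $A$ to a family of $(2k+2)$-th roots of $K_{B_\delta}$, and $\rho$ to a family of $k$-th roots of $A^{-k}(D_1)$. The bundle $A^{2k}(-D_1-D_2)$ is $(k+1)$-torsion and is trivial for $\delta=0$. It is therefore trivial for all small $\delta$, and $D_2\in|A^k\rho^{-k}|$. Properties (2) and (3) persist by semicontinuity.

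The bundle $A(D_i)$ has Euler characteristic $0$, so it has no cohomology. Hence $H^0(A(D_i+p))$ is a line varying holomorphically with $\delta$, and $p$ is not a base point. In a local frame of $A$, a generator has the form $u_i=h_i(z,\delta)/(z\Pi_i)$, with $h_i$ holomorphic and $h_i(0,0)\neq0$. The logarithmic derivative of $u_2/u_1$ at $p$ is
$$-\frac2\delta\sum_{j=0}^{2k-2}\omega^{-j}+O(1)=-\frac{4}{\delta(1-\omega^{-1})}+O(1).$$
So $B=B_\delta$ has all four properties for small $\delta\neq0$.
\end{proof}

\section{Neighborhoods of curves}\label{neighborhoods}

Theorem \ref{thm:sharp} rests on the following existence criterion.

\begin{prop}\label{prop:main}
Let $k\ge1$. Let $C$ be a smooth projective curve with an action of a cyclic group $G$ of order $b$, and let $Z\subset C$ be a free orbit. Let $L$ be a $G$-linearized line bundle of degree $d>0$ with an equivariant isomorphism $L^{2k+2}\simeq K_C$. Set
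\begin{equation}\label{eq:mu}
\mu=\frac{k+2}{2k+1}-\frac{b}{(2k+1)^2d}.
\end{equation}
For $i=1,2$, let $f_i\in H^0(L^k)$ and $q_i\in H^0(L^{k+1}(Z))$ be eigenvectors with character $\chi_i$, where $\chi_1\chi_2=1$. Assume the following.
\begin{enumerate}
\item The set of common zeros of $f_1$ and $f_2$ is $Z$. At the points of $Z$, each $f_i$ has a simple zero, and each $q_i$ has a simple pole as a section of $L^{k+1}$.
\item At the points of $Z$, the function $\phi=f_1q_2/(f_2q_1)$ satisfies $\phi=1$, $d\phi\neq0$, and $d\log(f_2/f_1)=\mu\,d\phi$.
\item The $\chi_i$-eigenspace of $H^0(L^j(Z))$ is zero for $j<k$, and is spanned by $f_i$ for $j=k$.
\end{enumerate}
Then there exist a smooth analytic surface $Y$ containing $C$ with conormal bundle $L$, and two sections $\alpha_1,\alpha_2$ of $\Omega^1_Y((k+2)C)$, basic of order $-k-2$ along $C$, such that the meromorphic form $\alpha_1\wedge\alpha_2$ has divisor $-(2k+3)C$.
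\end{prop}

We keep these hypotheses until the end of the section. Set $a=2k+2$, and let $\Sigma$ be the set of zeros of $f_1$.

\begin{say}[Formal charts]\label{say:charts}
Let $z$ be a local coordinate on $C$, and $t$ a local generator of $L$ such that $t^a$ corresponds to $dz$. We view $t$ as a fiber coordinate on $L^{-1}$. A rational section of $L^j$ and its local coefficient are denoted by the same letter $u$, so that $ut^j$ is a rational function on the total space of $L^{-1}$. The rational forms
$$\lambda=t^{-a}dz,\qquad\vartheta=\frac1k\,d\log(f_1t^k),\qquad\sigma=\lambda\wedge\vartheta=t^{-a-1}dz\wedge dt$$
are globally defined and $G$-invariant. We have $d\vartheta=0$ and $d(ut^j\lambda)=(a-j)ut^j\sigma$.

Center $z$ at $p\in\Sigma$, and let $\sK$ be the fraction field of $\bC\{z\}$. A \emph{chart} is a pair $\zeta\in z+t\sK[[t]]$, $\tau\in t+t^2\sK[[t]]$. By Taylor expansion it defines an automorphism of $\sK((t))$, which we call a \emph{substitution}. Every substitution is a $t$-adically convergent product of exponentials of vector fields
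\begin{equation}\label{eq:xi}
t^j(g\,t\partial_t+h\,\partial_z),\qquad j\ge1,\quad g,h\in\sK.
\end{equation}
The \emph{double residue} of a $2$-form is its coefficient of $z^{-1}t^{-1}dz\wedge dt$. It vanishes on exact forms, hence on Lie derivatives, and so substitutions preserve it. In particular, it vanishes on $\bC\{\zeta\}((\tau))\,d\zeta\wedge d\tau$.
\end{say}

\begin{say}[Coframes]\label{say:coframes}
Let $\kappa\neq0$ be a constant, to be fixed below. A \emph{coframe} at $p\in\Sigma$ is a pair of forms $\alpha_i=S_i\lambda+T_i\vartheta$ with
$$S_i=\sum_{j\ge0}s_{i,j}t^{k+j},\quad s_{i,j}\in\sK,\quad s_{i,0}=f_i,\quad T_i\in t^{-k-1}\sK[[t]],\quad\alpha_1\wedge\alpha_2=(\kappa+O(t))\sigma.$$
It is \emph{regular} if, in some chart, $\alpha_i=\tau^{-k-2}(U_id\zeta+V_id\tau)$ with $U_i,V_i\in\bC\{\zeta\}[[\tau]]$. Substitutions preserve regular coframes. A coframe is \emph{normal} if, for some $\psi\in\sK$,
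\begin{equation}\label{eq:normal}
\alpha_1=S_1\lambda,\qquad\alpha_2=S_2\lambda+\kappa(1+\psi t^a)S_1^{-1}\vartheta.
\end{equation}
It is \emph{normal to order} $j\ge2$ if $T_1=O(t^{j-k-2})$ and $\alpha_1\wedge\alpha_2=\kappa(1+\psi t^a+O(t^j))\sigma$.

Up to terms of higher order, the exponential of \eqref{eq:xi} adds $jhf_1t^{j-k-2}$ to $T_1$, and $\kappa((j-a)g+h')t^j\sigma$ to $\alpha_1\wedge\alpha_2$. So we can pass from order $j$ to order $j+1$ by choosing first $h$ and then $g$. When $j=a$, we take $g=0$ and change $\psi$ instead. Therefore a coframe that is normal to order $j$ can be normalized by a substitution. This leaves $s_{i,l}$ unchanged for $l<j$, and it leaves $\psi$ unchanged if $j>a$.
\end{say}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We look for regular normal coframes at the points of $\Sigma$ whose coefficients come from global rational sections, up to high order. Each local construction is made at one point of each orbit, with $z$ and $t$ eigenvectors of the stabilizer, and is then transported by $G$. The choices below solve $G$-invariant linear equations. By averaging, we keep the charts equivariant and $\alpha_i$ of character $\chi_i$ throughout.

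\medskip
\noindent\emph{Step 1: order one.}
At $p\in Z$, write $f_1f_2=mz^2+\cdots$ and $q_i/f_i=\gamma z^{-2}+\cdots$. The constant $\gamma\neq0$ does not depend on $i$ because $\phi(p)=1$. Set
$$g=-\frac{\gamma}{(k+2)z^2},\qquad h=\frac{(2k+1)\gamma}{(k+2)z},\qquad\kappa=\frac{b\,m\gamma^2\phi'(0)}{(k+2)^2d}\neq0.$$
By equivariance, $\kappa$ does not depend on $p\in Z$. At $p\in\Sigma\setminus Z$, set $g=h=0$. In both cases $h'=(a-1)g$, and the functions $hf_i$ and
$$Q_i=q_i+(k+2)gf_i-(hf_i)'$$
are holomorphic at $p$.

Let $e=f_1q_2-f_2q_1$. At $p\in Z$, hypothesis (2) gives
$$e=m\gamma\phi'(0)z+\cdots,\qquad f_1f_2'-f_2f_1'=\mu m\phi'(0)z^2+\cdots.$$
Since $f_1Q_2-f_2Q_1=e-h(f_1f_2'-f_2f_1')$, we obtain from \eqref{eq:mu} that
\begin{equation}\label{eq:local}
\big(h(f_1Q_2-f_2Q_1)\big)(p)=\kappa,\qquad\Res_p(eg\,dz)=-\frac{(k+2)\kappa d}{b}\qquad(p\in Z).
\end{equation}

Take the chart $\zeta=z+ht$, $\tau=t+gt^2$, and set $U_i=f_i(\zeta)+Q_i(\zeta)\tau$. The ideal $(U_1,U_2)$ is the unit ideal if $p\notin Z$. If $p\in Z$, the linear parts of $U_1$ and $U_2$ are independent by \eqref{eq:local}, so this ideal is $(\zeta,\tau)$. In either case, there are holomorphic $H_1,H_2$ with
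$$U_1H_2-U_2H_1=\kappa-\big(h(f_1Q_2-f_2Q_1)\big)(\zeta).$$
Set $V_i=-(hf_i)(\zeta)+\tau H_i$. Then $U_1V_2-U_2V_1=\kappa\tau$. The forms $\alpha_i=\tau^{-k-2}(U_id\zeta+V_id\tau)$ satisfy
$$\alpha_i=t^{-k-2}\big((f_i+q_it+O(t^2))dz+O(t)dt\big),\qquad\alpha_1\wedge\alpha_2=\kappa(1+O(t^2))\sigma,$$
by the definition of $Q_i$ and the relation $h'=(a-1)g$. This coframe is regular, and normal to order $2$. After normalizing it, we have $s_{i,1}=q_i$, and its chart still satisfies $\tau=t+gt^2+O(t^3)$.

\medskip
\noindent\emph{Step 2: residues at order two.}
Set $r_i=s_{i,2}$. We claim that
\begin{equation}\label{eq:obstruction}
\sum_{p\in\Sigma}\Res_p(f_2r_1\,dz)=\sum_{p\in\Sigma}\Res_p(f_1r_2\,dz)=0.
\end{equation}
Write $d\alpha_i=F_i\,\alpha_1\wedge\alpha_2$ and $\theta=F_2\alpha_1-F_1\alpha_2$. From \eqref{eq:normal} and $d(f_1t^k)\wedge\vartheta=0$, we get
\begin{align*}
\kappa F_i&=(k+2)f_it^k+(k+1)q_it^{k+1}+kr_it^{k+2}+O(t^{k+3}),\\
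\kappa\theta&=\big(-et^{-1}+2(f_2r_1-f_1r_2)+O(t)\big)dz-\big((k+2)\kappa+O(t)\big)\vartheta.
\end{align*}
Since the coframe is regular, $F_1d\alpha_2$ and $\theta\wedge d\tau/\tau$ lie in $\bC\{\zeta\}((\tau))\,d\zeta\wedge d\tau$. Their double residues vanish by \ref{say:charts}. As $d\tau/\tau=(1+gt+O(t^2))dt/t+O(t)dz$, this says that
\begin{align*}
k(k+2)\,\Res_p\big((f_2r_1+f_1r_2)dz\big)&=-(k+1)^2\,\Res_p(q_1q_2\,dz),\\
2\,\Res_p\big((f_2r_1-f_1r_2)dz\big)&=\Res_p(eg\,dz)+\frac{(k+2)\kappa}{k}\,\ord_p(f_1).
\end{align*}
Sum over $p\in\Sigma$. The first right hand side gives $0$ by the residue theorem. The second one gives $0$ by \eqref{eq:local}, because $Z$ has $b$ points and $f_1$ has $kd$ zeros. This proves \eqref{eq:obstruction}.

\medskip
\noindent\emph{Step 3: higher orders.}
Call a coefficient \emph{global} if its germs at the points of $\Sigma$ come from one rational section of the relevant power of $L$, regular on $C\setminus\Sigma$. We show by induction on $j\ge2$ that there are regular normal coframes in which $s_{i,l}$ is global for $l<j$, and $\psi$ is global if $j>a$. Step 1 is the case $j=2$. Suppose that the statement holds for $j$.

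If $j=a$, we first treat $\psi$. The double residue of $\alpha_1\wedge\alpha_2$ vanishes, so $\Res_p(\psi\,dz)=0$ for every $p$. There are thus holomorphic germs $u$ such that $\psi+u$ is global. Multiply $\alpha_2$ by $1+u(\zeta)\tau^a$. The result is regular, and normal to order $a+1$ with $\psi+u$ in place of $\psi$. Normalize it. The $s_{i,l}$ with $l<a$ have not changed.

For any $j\ge2$, the germs $s_{i,j}$ define a class of character $\chi_i$ in
$$H^1(C,L^{k+j}(-Z))=H^0(C,L^{k+2-j}(Z))^*.$$
It pairs to zero with eigenvectors whose character is not $\chi_i^{-1}$. So it vanishes, by hypothesis (3) if $j>2$, and by hypothesis (3) and \eqref{eq:obstruction} if $j=2$. Hence there are holomorphic germs $u_i$, vanishing at the points of $Z$, such that $s_{i,j}+u_i$ is global. The matrix
$$M=\begin{pmatrix}-u_2/f_2&(u_1f_2+u_2f_1)/f_2^2\\0&u_2/f_2\end{pmatrix}$$
is holomorphic at each $p\in\Sigma$, has trace zero, and sends the column $(f_1,f_2)$ to $(u_1,u_2)$. Apply $\exp(\tau^jM(\zeta))$ to the column $(\alpha_1,\alpha_2)$. This preserves regularity and $\alpha_1\wedge\alpha_2$, and it adds $u_it^{k+j}+O(t^{k+j+1})$ to $S_i$. The new coframe has $T_1=O(t^{j-k})$, so it is normal to order $j+2$. Normalizing it completes the induction.

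\medskip
\noindent\emph{Step 4: gluing and lifting.}
Apply Step 3 with $j=a+k+3$. Keeping only the terms $s_{i,l}$ with $l<j$ in \eqref{eq:normal}, we get two meromorphic forms near $C\setminus\Sigma$ in $L^{-1}$. They agree with the local coframes up to terms of logarithmic order at least $a+1$. This remains true if we truncate $\zeta$, $\tau$, $U_i$ and $V_i$ at a sufficiently high order.

The map $(z,t)\mapsto(\zeta,\tau)$ is now biholomorphic near a small annulus around $p$ in the zero section, and it is the identity on that annulus and on its normal bundle. Use these maps to glue bidiscs to a neighborhood, in $L^{-1}$, of the complement in $C$ of small discs around $\Sigma$. After shrinking, we obtain a smooth surface $Y\supset C$ with conormal bundle $L$. Set $\sE=\Omega^1_Y(\log C)$. Our forms glue to two sections of $\sE((k+2)C)/\sE(-(a+1)C)$.

Since $C^2=-d<0$, there is a contraction $\pi$ of $C$ to a normal point (\cite{grauert}). The bundle $\sE(-lC)_{|C}$ is an extension of $L^l$ by $K_CL^l$, so its $H^1$ vanishes for $l>a$. By the theorem on formal functions, $R^1\pi_*\sE(-(a+1)C)=0$. The two sections therefore lift to forms $\alpha_1,\alpha_2$ near $C$. These differ from the local forms by terms of order at least $a+1$. So they are sections of $\Omega^1_Y((k+2)C)$, basic of order $-k-2$, and $\alpha_1\wedge\alpha_2$ generates $\Omega^2_Y((a+1)C)$ along $C$. Shrinking $Y$ once more finishes the proof.
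\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:one}}\label{proof}

By \cite[Corollary]{flenner}, the singular locus of a singular variety with locally free tangent sheaf has a component of codimension $2$. Theorems \ref{thm:main} and \ref{thm:one} thus follow from the next result, in view of \ref{say:setup}.

\begin{thm}\label{thm:main2}
Let $X$ be a variety with $T_X$ locally free, and let $W$ be an irreducible component of $\Sing(X)$ of codimension $2$, with ideal sheaf $I$.
\begin{enumerate}
\item Some prime divisor $E$ on the log canonical modification of $X$ has image $W$ and satisfies $a(E,X)\le-3-2\,\ord_E(I)$.
\item Every prime divisor $F$ with image $W$ on a canonical desingularization of $X$ satisfies $a(F,X)\le-2$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $n=\dim X$, and we freely shrink $X$ around the generic point of $W$. By \cite[Theorem 1.1]{druel}, $X$ is not log canonical at that point. So we may assume that we are in the setting of \ref{say:setup}. We may also assume that $T_X$ has a basis $v_1,\ldots,v_n$, with dual basis $\alpha_1,\ldots,\alpha_n$, and that $\sigma=\alpha_1\wedge\cdots\wedge\alpha_n$. For each component $E$ of $\Delta$, set $k_E=\ord_E(I)\ge1$. We have
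\begin{equation}\label{eq:det}
\sum_i\ord_Ev_i\le\ord_E(v_1\wedge\cdots\wedge v_n)=a_E.
\end{equation}

\medskip
\noindent\emph{Step 1: we may assume that $v(u)\in I$ for every vector field $v$ and every function $u$.}
Otherwise, shrink $X$ so that some $v(u)$ is a unit. Vector fields preserve $I$ (\cite{seidenberg}), so $u$ is not constant on $W$, and $n\ge3$. A general fiber $X_c$ of $u$ is normal. It is singular along $W\cap X_c$, since it is a Cartier divisor in $X$. The kernel of $du\colon T_X\to\sO_X$ is locally free. Its restriction to $X_c$ agrees with $T_{X_c}$ away from $W$, and hence everywhere by reflexivity.

By Bertini's theorem and adjunction, the log canonical modification of $X$ restricts to that of $X_c$. A canonical desingularization also restricts to one, because $T_{X_c}$ is generated by vector fields of $X$. These restrictions preserve discrepancies and orders of $I$. Both assertions then follow by induction.

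\medskip
\noindent\emph{Step 2: $\dv(v)\in I$ for every vector field $v$.}
Suppose not. Shrink $X$ so that $\dv(v)$ is a unit, and divide $v$ by it. By Step 1 and the formula $\dv(gv)=g\,\dv(v)+v(g)$, we now have $\dv(v)\equiv1$ modulo $I$. The same formula shows that $v\notin I\cdot T_X$. After shrinking again, there is thus $\alpha\in H^0(X,T_X^*)$ with $\alpha(v)=1$.

We have $\ord_Ev\le\ord_E\dv(v)=0$ for every $E\subset\Delta$. Lemma \ref{lemma:extremal}(3) applies to an extremal component, and gives $\wt(v)=0$. So every $E$ is extremal, and $v$ has order $0$ and leading term $c\,t\partial_t$ along $E$. The restriction of $\dv(v)$ to $E$ is $-a_Ec$, whence $c=-1/a_E$.

It follows that the Lie derivative $\mathcal L_v$ does not decrease orders. Moreover, $1-\frac{a_E}{m}\mathcal L_v$ sends forms of order at least $-m$ along $E$ to forms of order at least $1-m$. For $m_0$ large, the form
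$$\beta=\prod_{E\subset\Delta}\ \prod_{m=1}^{m_0}\Big(1-\frac{a_E}{m}\mathcal L_v\Big)\alpha$$
therefore has nonnegative weight. By Lemma \ref{lemma:extremal}(1), it is regular along each $E$, so $\beta(v)$ vanishes on $E$. But $(\mathcal L_v^j\alpha)(v)=v^j(\alpha(v))=0$ for $j\ge1$, so $\beta(v)=1$, a contradiction.

\medskip
\noindent\emph{Step 3: the $v_i$ have positive weight.}
Let $v$ be a basis element of least weight, and let $E_0$ be extremal for $v$. By \eqref{eq:det}, $\wt(v)\le1/n<1$. If $\ord_{E_0}v<k_{E_0}$, then Step 1 and Lemma \ref{lemma:extremal}(3) give $\ord_{E_0}\dv(v)<k_{E_0}$, contrary to Step 2. Hence
\begin{equation}\label{eq:weight}
\wt(v_i)\ge k_{E_0}/a_{E_0}>0\qquad\text{for all }i.
\end{equation}

\medskip
\noindent\emph{Step 4: proof of \textup{(2)}.}
Suppose that $a(F,X)\ge-1$. Then $\ord_Fv_i\ge0$ for all $i$, while $\ord_F(v_1\wedge\cdots\wedge v_n)\le0$. So the $v_i$ form a basis of the logarithmic tangent sheaf at the generic point of $F$. For nonzero $g\in I$ we have $\ord_Fdg=\ord_Fg$, and thus $\ord_Fv_i(g)=\ord_Fg$ for some $i$. By iteration and \eqref{eq:weight}, we find functions of arbitrarily large weight that all have the same order along $F$. Since $\ord_F(P)>0$, this contradicts Lemma \ref{lemma:extension}.

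\medskip
\noindent\emph{Step 5: proof of \textup{(1)} for $n\ge3$.}
From now on we suppose that (1) fails, that is, $a_E\le2k_E+1$ for every $E\subset\Delta$. By \eqref{eq:weight}, all $v_i$ have weight at least $1/3$. If $n\ge3$, then \eqref{eq:det} forces $n=3$ and $\ord_Ev_i=a_E/3$ for all $i$ and $E$, with independent leading terms. Then the $\alpha_i$ have order $-a_E/3$ and independent leading terms along every $E$. By Lemma \ref{lemma:extremal}(2), all three are basic. This is impossible, since $\dim E=2$.

\medskip
\noindent\emph{Step 6: proof of \textup{(1)} for $n=2$.}
Write $d\alpha_i=F_i\sigma$. The $F_i$ are divergences up to sign, so they lie in $I$. The form $\theta=F_2\alpha_1-F_1\alpha_2$ is the unique solution of
$$d\alpha_i=\theta\wedge\alpha_i\qquad(i=1,2).$$
In particular, it is unaffected by a constant change of basis.

We claim that $\wt(\theta)\ge0$. Otherwise $\theta$ is basic along an extremal component $E$. After a constant unimodular change of basis, $\alpha_1$ and $\alpha_2$ have the same order $-m$ along $E$, and $2m\ge a_E>0$. Since
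$$\ord_E(\theta\wedge\alpha_i)=\ord_Ed\alpha_i\ge-m>\ord_E\theta+\ord_E\alpha_i,$$
the leading terms of $\theta$ and $\alpha_i$ are proportional. So $\alpha_i$ is basic, and \ref{say:order} gives
$$a_E-m=\ord_EF_i\ge k_E.$$
Set $\theta'=\theta+m\,dt/t$, and write $\theta'\wedge\alpha_i=G_i\sigma$. By \eqref{eq:basic}, the $2$-form $t^mG_i\sigma$ is regular along $E$, so it has order at least $1$. Thus $\ord_EG_i\ge1+a_E-m$. Since $\theta'=G_2\alpha_1-G_1\alpha_2$, we get
$$\ord_E\theta'\ge1+a_E-2m\ge1+2k_E-a_E\ge0.$$
This contradicts $\ord_E\theta<0$, and proves the claim.

By Lemma \ref{lemma:extremal}(1), $\theta$ is regular at the generic points of $\Delta$. As $\wt(\sigma)=-1$, some $\alpha_i$ has negative weight. It is basic of some order $-m<0$ along an extremal component $E$. Then $t^md\alpha_i=\theta\wedge t^m\alpha_i$ is regular along $E$, contrary to \ref{say:order}. This completes the proof.
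\end{proof}

\begin{rem}\label{rem:genus}
Let $(X,x)$ be a normal Gorenstein surface singularity of geometric genus $p_g$, and let $\pi\colon Y\to X$ be a log resolution with exceptional divisor $\Delta$ over $x$. Let $g$ be the sum of the genera of the components of $\Delta$, and $b$ the first Betti number of its dual graph. By Grauert-Riemenschneider vanishing, $\pi_*\omega_Y(\Delta)$ has colength $p_g-g-b$ in $\omega_X$. If this number is at most $2$, as assumed in \cite{bergner_graf}, then $\mathfrak m_x^2\omega_X\subset\pi_*\omega_Y(\Delta)$. So $a(E,X)\ge-1-2\,\ord_E(\mathfrak m_x)$ for all $E\subset\Delta$, and the hypothesis on discrepancies in Theorem \ref{thm:main} holds.
\end{rem}

\section{Proof of Theorem \ref{thm:sharp}}\label{proof_sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $B,p,A,\rho,D_i,u_i$ from Lemma \ref{lemma:curve}, and scale $u_2$ so that $(u_2/u_1)(p)=1$. Let $s_1\in H^0(A^k\rho^k)$ and $s_2\in H^0(A^k\rho^{-k})$ have divisors $D_1$ and $D_2$. Fix a large integer $r\ge2k$, and define $\mu$ by \eqref{eq:mu} with $b=N=2k+3$ and $d=2N+2r$.

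Choose a rational section $w$ of $\rho^N$ with divisor $R-R'$, where $R$ and $R'$ are reduced of degree $r$, disjoint from each other and from $D_1+D_2$, such that
\begin{equation}\label{eq:jet}
d\log\big((s_2/s_1)^Nw^{2k}\big)=N\mu\,d(u_2/u_1)\qquad\text{at }p.
\end{equation}
This only prescribes the logarithmic derivative of $w$ at $p$. So we can take a line bundle $M$ of degree $r$, and let $w$ be the quotient of general sections of $\rho^NM$ and $M$ with suitable $1$-jets at $p$. For $r$ large, Bertini's theorem gives the conditions on $R$ and $R'$.

Let $\nu\colon C\to B$ and $L$ be as in \ref{say:cover}. Then $\deg L=d$, and $Z=\nu^{-1}(p)$ is a free orbit of the Galois group. View $u_i$ as an invariant rational section of $L\supset\nu^*A$, and set
$$f_1=s_1y^{-k},\qquad f_2=s_2y^k,\qquad q_i=f_iu_i.$$
The sections $f_1$ and $f_2$ of $L^k$ have inverse characters, and their divisors are $\nu^*D_1+2kR'$ and $\nu^*D_2+2kR$. Hence $q_i\in H^0(L^{k+1}(Z))$, and hypothesis (1) of Proposition \ref{prop:main} holds. Since $\phi=u_2/u_1$ and $(f_2/f_1)^N=(s_2/s_1)^Nw^{2k}$, hypothesis (2) follows from Lemma \ref{lemma:curve}(4) and \eqref{eq:jet}.

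For hypothesis (3), consider the summands $j=\pm k$ of $H^0(L^i(Z))$ in \eqref{eq:eigen}. If $i<k$, the corresponding bundles on $B$ have degree at most $2i+1-r<0$. If $i=k$, they are $\sO_B(D_1+p)$ and $\sO_B(D_2+p)$, and Lemma \ref{lemma:curve}(3) applies. In the same way, \eqref{eq:eigen} and Lemma \ref{lemma:curve}(2) give
\begin{equation}\label{eq:gap}
H^0(C,L^i)=0\qquad\text{for }0<i<k.
\end{equation}

Let $Y$, $\alpha_1$ and $\alpha_2$ be given by Proposition \ref{prop:main}, and contract $C$ to a normal point $x\in X$. The forms $\alpha_1,\alpha_2$ trivialize the cotangent bundle of $X\setminus\{x\}$, so the reflexive sheaf $T_X$ is free. Their product generates $\omega_X$, and hence $a(C,X)=-3-2k$. In particular $x$ is singular, and $Y$ is its minimal resolution.

A function of order $i$ along $C$ gives a nonzero section of $L^i$, so $\ord_C(\mathfrak m_x)\ge k$ by \eqref{eq:gap}. Equality holds, because $d\alpha_1/(\alpha_1\wedge\alpha_2)$ has order $k$ by \ref{say:order}. Isolated singularities are algebraic (\cite[Theorem 3.8]{artin}). So we may take $X$ to be an affine surface, singular only at $x$, with $T_X$ free.

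Finally, let $k=1$. At a general point of $C$, the form $\alpha_1$ defines a regular foliation transverse to $C$. Choose coordinates $(z,t)$ centered there, with $C=\{t=0\}$, such that $\alpha_1$ is a unit times $t^{-3}dz$. Then $\alpha_2=t^{-3}(U\,dz+V\,t\,dt)$, with $U$ holomorphic and $V$ a unit. The vector fields of $X$ are therefore local combinations of $t^3\partial_z$ and $t^2\partial_t$.

Blow up this point. Then blow up twice more, each time at the intersection of the last exceptional curve with the strict transform of $\{z=0\}$. At a general point of the $j$-th exceptional curve, $t$ and $z_j=z/t^j$ are coordinates, and the two vector fields become
$$t^{3-j}\partial_{z_j}\qquad\text{and}\qquad t\,(t\partial_t-jz_j\partial_{z_j}).$$
Both are logarithmic for $j\le3$, so we have a canonical desingularization of $X$. The $j$-th curve has discrepancy $j-5$, which is $-2$ for $j=3$.
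\end{proof}

\end{document}
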